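# A Parametrization of Dark Matter Self-Interactions with Guaranteed Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective-range formula is a standard model-independent description of velocity-dependent dark matter self-scattering. It has no error estimate, and it fails at antiresonances, at sharp resonances on top of a continuum, and for long-range forces. We replace it by a hierarchy of unitary formulas whose errors we bound analytically. The first uses the same two parameters. For every repulsive or monotonic attractive potential of range $R$, it gives the phase shift to $O(k^3R^3)$, uniformly in the coupling. For an arbitrary elastic short-range interaction with $L$ levels within a momentum scale $\Lambda$ of threshold, $2L+2N-1$ parameters reproduce halo averages to relative order $(k_0/\Lambda)^{4N}$, up to logarithms, where $k_0$ is the typical momentum. This holds however narrow the resonances are. We show that this power is optimal, and that any continuous scheme with at most $2L$ parameters can be wrong by an arbitrarily large factor. A sum rule controls the error in every partial wave, in the presence of any given long-range force.

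## I. Introduction

The gravitational evidence for dark matter (DM) says little about the other forces between DM particles. Elastic self-scattering could make them visible, because it transports heat within halos and changes their inner profiles [1,2]. Studies of self-interacting dark matter (SIDM) favor cross sections per unit mass of a few cm²/g in dwarf galaxies and below 1 cm²/g in clusters [3]. The cross section must then vary between velocities of about 10 and 2000 km/s.

Chu, Garcia-Cely and Murayama [4] proposed to describe this variation with the effective-range formula [5],

$$k\cot\delta\simeq-\frac1a+\frac12r_ek^2 . \tag{1}$$

Their proposal is now in common use [6,7]. They also identified where it fails: near antiresonances (see also [8]), at sharp resonances accompanied by a continuum, and for long-range forces. Several remedies exist. They include a three-parameter extension [4], expansions for small $a$ [9], expansions that incorporate the left-hand cut [10], and semiclassical formulas for the Yukawa potential [11]. These have been validated against numerical solutions of particular models. To our knowledge, none has an error bound that is uniform in the coupling and in the resonance widths.

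How many parameters does a model-independent description need, and how accurate can it be? Here we answer both questions for elastic short-range interactions. We give a two-parameter formula that stays accurate where Eq. (1) breaks down for potentials. We extend it to arbitrary interactions, bound its error in halo averages, and prove matching lower bounds.

Our tools have a long history. Describing a short-range force by the poles of a boundary condition is the $R$-matrix method [12], whose positivity underlies Wigner's causality bound [13]. Distant levels are customarily replaced there by background poles. We choose these poles by Gauss quadrature, as Druskin and Knizhnerman did for Neumann-to-Dirichlet maps [14], and we use a known estimate of the quadrature error [15]. That estimate does not by itself control a cross section, since a tiny displacement of a narrow resonance changes the phase shift by $\pi$. What is new is the control of scattering observables in Results 1–3 and the optimality in Result 4.

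Section II introduces the parametrization, and Section III treats halo averages. Section IV applies it to SIDM models. Section V shows how far it can be improved, and Section VI concludes. The proofs are in the appendices.

## II. The boundary-condition formalism

Let $m$ be the DM mass, $v$ the relative velocity, $k=mv/2$, and $U=mV$ for a potential $V$. We omit symmetry factors for identical particles, and phase shifts are understood modulo $\pi$.

Fix a radius $R$ beyond which the force is absent or is a known real potential. This radius is not fitted, and any upper bound on the range of the unknown force will do. In each partial wave, the interior affects scattering only through

$$H(k^2)=\frac{u(R)}{u'(R)}, \tag{2}$$

where $u$ is the reduced radial wave function. For the $S$-wave with no exterior force,

$$\tan(\delta+kR)=kH,\qquad \sigma=4\pi f^2,\qquad f=\frac{H\cos kR-k^{-1}\sin kR}{\sqrt{1+k^2H^2}}. \tag{3}$$

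We assume that $H$ is a nonconstant Herglotz function, meaning that it is analytic with positive imaginary part for $\mathrm{Im}\,k^2>0$. We also assume that it is real and meromorphic in a window $-\Lambda^2<k^2<\Lambda^2$. These are the standard properties of a self-adjoint interior with one open channel [12]. They allow nonlocal forces, closed channels and elementary resonances.

### A. Two parameters

At threshold, $H=h_0\equiv R-a$, and Bethe's integral for $r_e$ [5] fixes the slope of $H$. We define $\delta_{\rm II}$ by inserting in Eq. (3)

$$H_{\rm II}=\frac{h_0+bR^2k^2/3}{1-b\,h_0k^2},\qquad b=\frac{a^2R-aR^2+R^3/3-a^2r_e/2}{h_0^2+R^2/3}. \tag{4}$$

This matches the value and slope of $H$. It has finite limits at $a=0$ and $a=\infty$, and it reduces to Eq. (1) for $R=0$.

**Result 1.** *Let $U$ vanish for $r>R$, with $r|U|$ integrable. Suppose that either $U\ge0$, or $U\le 0$ and $U$ is nondecreasing. Then for $kR<1$,*

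$$|\sin(\delta-\delta_{\rm II})|\le\frac{1.87\,k^5R^3\,\omega\,\omega_{\rm II}}{1-k^2R^2}\le\frac{1.87\,(kR)^3}{1-k^2R^2}. \tag{5}$$

*Here $\omega^2=(R^2/3+H^2)/(1+k^2H^2)$, and $\omega_{\rm II}$ is the same expression with $H_{\rm II}$.*

The bound does not depend on the depth of the potential or on the number of bound states. Since $\omega\le|f|+2R$, the error in $|f|$ is only $O(k^4R^5)$ at an antiresonance, where $f$ is generically of order $k^2R^3$.

Equation (1) admits no such bound. At an antiresonance of a square well, $a$ changes sign while $a^2r_e\to-R^3/3$. For every small $k$ there is thus a depth with $ar_ek^2=2$. Equation (1) then predicts $\delta=\pi/2$, whereas the true phase shift is $O(k^3R^3)$.

### B. Arbitrary interactions

The solutions of $H(k^2)=h$ are the levels of the pair confined to $r<R$ with boundary condition $u=hu'$. We say that the interaction has *at most $L$ levels* if no value $h$, including $\infty$, is taken more than $L$ times in the window. By interlacing, it suffices that one value is taken at most $L-1$ times. Nothing is assumed about the spacings or widths of the levels.

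Our general parametrization is

$$H_d(k^2)=c+\sum_{j=1}^{d}\frac{\gamma_j}{E_j-k^2},\qquad\gamma_j\ge0, \tag{6}$$

with $2d+1$ parameters. One pole may lie at infinity, in which case its term is $\gamma k^2$. The phase shift $\delta_d$ follows by matching $H_d$ to the exterior. Below, $x=k^2/\Lambda^2$ and $T_N$ is the Chebyshev polynomial.

**Result 2.** *Consider any partial wave with at most $L$ levels. For every $N\ge1$ there is a function (6) with $d=L+N-1$, independent of the exterior force, with the following properties.*

*(a) Let $\varepsilon_N=(1+x)/T_N(1/x)^2$. For $x>0$ with $x+\varepsilon_N<1$,*

$$H(k^2)=H_d(\tilde k^2)\quad\text{for some }\tilde k\text{ with}\quad 1-\varepsilon_N\le k^2/\tilde k^2\le1. \tag{7}$$

*(b) For any exterior force, including Yukawa and Coulomb tails,*

$$\int_0^1|\delta-\delta_d|\;\frac{(1-x)\,T_N(1/x)^2}{x(1+x^2)}\,dx\le2\pi. \tag{8}$$

Part (a) says that the entire error is a small shift of the velocity at which the boundary condition is evaluated. At small $x$, $\varepsilon_N\simeq4(x/2)^{2N}$. For $L=N=1$ there are three parameters, and the relative velocity shift is at most about $(k/\Lambda)^4/2$. The function $H_d$ is then the $[1/1]$ Padé approximant of $H$ at threshold.

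## III. Astrophysical implications

Halos probe averages over the velocity distribution. For a Maxwellian with momentum scale $k_0=mv_0/2$, we write

$$\langle F\rangle=\frac1{\Gamma(p)}\int_0^\infty F\,\Big(\frac{k^2}{k_0^2}\Big)^{p-1}e^{-k^2/k_0^2}\,\frac{dk^2}{k_0^2},\qquad p\ge2. \tag{9}$$

The choice $p=2$ gives the ratio of the mean of $\sigma v$ to the mean of $v$, as used in Ref. [4]. The choice $p=4$ gives the $v^5$ weighting that governs heat conduction [16].

### A. Halo averages of the $S$-wave cross section

Suppose that there is no exterior force. Since $\sigma$ can vanish, we measure errors relative to

$$\bar\sigma=\sigma+\sigma_P,\qquad\sigma_P=\frac{4\pi}3k^4R^6. \tag{10}$$

The reference term $\sigma_P$ is the low-energy $P$-wave cross section of a hard sphere of radius $R$. It has the natural size of the terms that any $S$-wave description omits.

**Result 3.** *Let $H_d$ be as in Result 2, and choose $K$ with $k_0^2<K^2\le\Lambda^2/2$.*

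*(a) For all $L$ and $N$,*

$$\langle\bar\sigma\rangle\le e^{\eta}\big(\langle\bar\sigma_d\rangle+\tau\big),\qquad\langle\bar\sigma_d\rangle\le e^{\eta}\big(\langle\bar\sigma\rangle+\tau\big), \tag{11}$$

*where*

$$\eta=\frac{10\,(4N+p+5+2K^2/k_0^2+K^2R^2)}{T_N(\Lambda^2/K^2)^2},\qquad \tau=\Big\langle\Big(\frac{4\pi}{k^2}+\sigma_P\Big)\Theta(k^2-K^2+k_0^2)\Big\rangle. \tag{12}$$

*(b) For $L=N=1$, put $\varepsilon=x^2(1+x)$. There is a $K'$ with $1-\varepsilon|_{k=K}\le K'^2/K^2\le1$ such that*

$$\big\langle(1-\varepsilon)^{p+5+k^2R^2}\bar\sigma_d\big\rangle_{k<K}\le\langle\bar\sigma\rangle_{k<K'}\le\big\langle(1-\varepsilon)^{-3-k^2R^2}e^{\varepsilon k^2/k_0^2}\,\bar\sigma_d\big\rangle_{k<K}. \tag{13}$$

*The subscripts restrict the integral in Eq. (9).*

The term $\tau$ is the exponentially small contribution of the Boltzmann tail, where we use only unitarity. Neither $\eta$ nor $\tau$ depends on $L$, on the couplings or on the widths. For fixed $R>0$, take $K^2=(4N+7)k_0^2\ln(\Lambda/k_0)$. Then $\tau/\langle\sigma_P\rangle=O((k_0/\Lambda)^{4N})$, so that as $k_0\to0$

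$$\frac{\langle\bar\sigma_d\rangle}{\langle\bar\sigma\rangle}=1+O\Big[(k_0/\Lambda)^{4N}\ln^{2N+1}(\Lambda/k_0)\Big], \tag{14}$$

uniformly over all interactions with at most $L$ levels.

Equation (13) is the more useful form in practice. Take $m=15$ GeV, close to the best fit of Ref. [4], with $\Lambda=1/R=400$ MeV and $p=2$. A cluster with $v_0=2000$ km/s has $k_0=50$ MeV. The factors multiplying $\bar\sigma_d$ then differ from one by less than 0.2% at $v=v_0$, and by about 3% at $v=2v_0$. At $v=v_0$, $\sigma_P/m$ is about $10^{-7}$ cm²/g. For a dwarf with $v_0=10$ km/s, these errors are smaller by nine orders of magnitude.

### B. Higher partial waves and long-range forces

When several waves contribute, the relevant quantity is the viscosity cross section [11],

$$\sigma_V=\frac{4\pi}{k^2}\sum_\ell\frac{(\ell+1)(\ell+2)}{2\ell+3}\sin^2(\delta_{\ell+2}-\delta_\ell). \tag{15}$$

The derivative of the sum with respect to $\delta_\ell$ is at most $\ell+1$ in absolute value. Since $T_N(1/x)\ge x^{-N}$, Eq. (8) gives

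$$\int_0^{1/2}|\delta-\delta_d|\,x^{-2N-1}dx\le5\pi$$

in each wave. Use Eq. (6) in the waves $\ell\le\ell_*$ and leave the others unchanged. Bounding the remaining Maxwellian factor by its maximum yields

$$\big\langle|\sigma_V-\sigma_{V,d}|\big\rangle_{k<\Lambda/\sqrt2}\le\frac{5\pi}{\Gamma(p)}\Big(\frac{p+2N-1}{e}\Big)^{p+2N-1}\frac{(\ell_*+1)(\ell_*+2)}2\,\frac{4\pi}{k_0^2}\Big(\frac{k_0}\Lambda\Big)^{4N}. \tag{16}$$

For $p=4$ and $N=1$, the first two factors multiply to less than 56. The bound holds for any strength and range of the exterior force, so it also applies in the classical regime.

## IV. Interpreting $L$ and $\Lambda$ in terms of model parameters

### A. Resonant SIDM and SIMPs

A Breit–Wigner resonance [17] on a constant background is Eq. (6) with $d=1$. For $R=0$, the cross section reaches the unitarity limit at $k^2=E_1$ and vanishes at $k^2=E_1+\gamma_1/c$. Equation (1) is the case $c=0$, which explains why it cannot describe both features.

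For strongly interacting massive particles (SIMPs) [18], one takes $\Lambda$ below the first inelastic threshold and counts the levels of the confined pair. If there is at most one, three parameters suffice, whatever the strong dynamics.

### B. Potentials

For the potentials of Result 1, Appendix B shows that the $S$-wave obeys

$$L\le2\lceil\Lambda R\rceil-1 \tag{17}$$

at any coupling. In particular, $L=1$ for $\Lambda=1/R$. Higher momenta are reached by raising $\Lambda$ and adding poles.

### C. SIDM with a light mediator

For $V=\pm\alpha e^{-m_\phi r}/r$, one can keep the tail explicitly and use Eq. (16). One can also absorb it into the parameters. Choose $R$ so that

$$m_\phi R\ge4,\qquad\zeta\equiv\frac{\alpha m}{m_\phi}e^{-m_\phi R}\le e^{-4}.$$

Appendix B constructs a Herglotz function $H^0$ that obeys Eq. (17) and has $H^0(0)=R-a$. Its phase shift $\delta^0$, computed from Eq. (3), satisfies

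$$|\sin(\delta-\delta^0)|\le0.42\,\zeta\,kR\,\max(1,k^2R^2/3) \tag{18}$$

for all $k$. Results 2 and 3 apply to $H^0$. The $S$-wave is therefore covered up to any given momentum, including momenta beyond the radius of convergence set by the left-hand cut. The number of parameters grows only logarithmically with the coupling and with the required precision.

If $h_0$ and $b$ in Eq. (4) are matched to the value and slope of $H^0$, then for $kR<1$

$$|\sin(\delta-\delta_{\rm II})|\le\frac{1.93\,(kR)^3}{1-k^2R^2}+0.42\,\zeta\,kR. \tag{19}$$

Two parameters thus describe low-energy Yukawa scattering through all of its resonances and antiresonances.

## V. Can the parametrization be improved?

By an *$n$-parameter scheme* we mean any rule that assigns $n$ real numbers to an interaction and predicts $\langle\bar\sigma\rangle$ in every halo from them. As is usual in approximation theory [19], we require the assignment to be continuous, which forbids packing several numbers into one. Continuity is needed only on the explicit families of rational functions $H$ in Appendix D. The prediction can be any function of the $n$ numbers.

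**Result 4.** *Fix $R$ and $\Lambda$, and consider all $S$-wave interactions with at most $L$ levels and no exterior force.*

*(a) If $n\le2L$, every scheme is wrong by an arbitrarily large factor for some interaction and some halo. The halo can be taken arbitrarily cold.*

*(b) If $n\le2L+2N-1$, there is a $C>0$, independent of the scheme, such that for all small $q$ the relative error is at least $C(q/\Lambda)^{4N}$ for some interaction and some halo with $q/2\le k_0\le q$.*

Together with Eq. (14), this shows that the minimal number of parameters is exactly $2L+1$, and that the power in Eq. (14) is optimal. In particular, no two-parameter scheme is model independent even for one level. Two parameters suffice in Result 1 because those potentials cannot produce a narrow low-energy $S$-wave resonance.

## VI. Summary and outlook

We have replaced the effective-range description of SIDM by a hierarchy with proven errors. Equation (4) takes the same inputs and removes the failure at antiresonances for the potentials considered. Equation (6) covers every elastic short-range interaction with the smallest possible number of parameters. Its error in halo averages is optimal up to logarithms.

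The results have three limitations. They assume elastic scattering. The relative bounds concern the $S$-wave and include the reference term $\sigma_P$, while the bound for higher waves is measured against the unitarity limit. Finally, a long-range force must be specified or enclosed within $R$, and enclosing it costs more parameters. Natural next steps are to include annihilation and to fit the three-parameter formula to halo data, with Eq. (13) as the theoretical uncertainty.

## Appendix A: The pole approximation

### 1. Construction

Write $H\propto\tan\vartheta$. Across the window, $\vartheta$ increases through an open interval of length at most $L\pi$. The value $h_*$ of $H$ that corresponds to an endpoint of this interval is therefore taken at most $L-1$ times.

Set $\hat H=1/(h_*-H)$, or $\hat H=H$ if $h_*=\infty$. This is a Herglotz function of $x$ with at most $L-1$ poles in $(-1,1)$. Its Nevanlinna representation [20] can be written as

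$$\hat H=P+G,\qquad P=\hat c+\sum_{j<L}\frac{\hat\gamma_j}{x_j-x},\qquad G=\int_{-1}^1\frac{x\,d\nu(\lambda)}{1-\lambda x}=\int_{-1}^1\frac{d\nu(\lambda)}{s-\lambda}. \tag{A1}$$

Here $s=1/x$, $\hat\gamma_j\ge0$, and $\nu$ is a positive measure of finite mass $g$.

If $\nu$ is supported on at most $N$ points, $H$ already has the form (6). Otherwise let $\nu_N$ be its $N$-point Gauss rule. This positive measure has the same moments as $\nu$ through order $2N-1$. Its nodes $\lambda_j\in[-1,1]$ are the zeros of the monic orthogonal polynomial $\pi_N$.

Let $G_N$ be the corresponding integral. Undoing the Möbius map on $P+G_N$ gives a rational Herglotz function of degree at most $L+N-1$. This is $H_d$.

For any polynomial $Q$ of degree $N$, the function $[1-Q(\lambda)^2/Q(s)^2]/(s-\lambda)$ is a polynomial in $\lambda$ of degree $2N-1$. Hence

$$D\equiv G-G_N=\frac1{Q(s)^2}\int\frac{Q(\lambda)^2}{s-\lambda}\,d(\nu-\nu_N).$$

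Choosing $Q=\pi_N$ and $Q=T_N$ gives the known relations [15], valid for $0<x<1$:

$$D=\prod_{j=1}^N\Big(\frac{x}{1-\lambda_jx}\Big)^2\int\frac{x\,\pi_N^2\,d\nu}{1-\lambda x},\qquad0\le D\le\frac{G}{T_N(s)^2}\le\frac{g\,x}{(1-x)T_N(s)^2}. \tag{A2}$$

### 2. The velocity shift

The Cauchy–Schwarz inequality gives $d(g/G_N)/ds\ge1$ for $s>1$. Also $g/G_N\le s+1$, so Eq. (A2) implies

$$0\le\frac g{G_N}-\frac gG\le\frac{s+1}{T_N(s)^2}=s\,\varepsilon_N .$$

It follows that $G_N(x)\le G(x)\le G_N(x_+)$, where $x_+=x/(1-\varepsilon_N)<1$.

If $P$ has no pole in $[x,x_+]$, it increases there. The function $P+G_N$ therefore takes the value $\hat H(x)$ somewhere in this interval. If $P$ has a pole in $(x,x_+]$, then $P+G_N\to+\infty$ at the first such pole, and the same conclusion holds. If $x$ is itself a pole, no shift is needed. This proves Result 2(a).

### 3. The sum rule

For $0\le t\le1$, set $\hat H_t=P+G_N+tD$. Its measure is $\nu_t=t\nu+(1-t)\nu_N$, of mass $g$. Therefore

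$$\mathrm{Im}\,\hat H_t(i)\ge\int\frac{d\nu_t}{1+\lambda^2}\ge\frac g2. \tag{A3}$$

Let $\psi$ be the outgoing exterior solution. For $\mathrm{Im}\,k^2>0$ it is square integrable, so Green's identity shows that $B=-\psi(R)/\psi'(R)$ is Herglotz. Matching at $R$ gives $\delta=-\arg(H+B)$, up to a term independent of $H$.

Put $\hat B=-1/(h_*+B)$, or $\hat B=B$ if $h_*=\infty$. This is again Herglotz, and $\delta=-\arg(\hat H+\hat B)$ up to such a term. Hence

$$\delta-\delta_d=D(x)\int_0^1\mathrm{Im}\,Y_t(x+i0)\,dt,\qquad Y_t=-\frac1{\hat H_t+\hat B}.$$

Each $Y_t$ is Herglotz, and $|Y_t(i)|\le2/g$ by Eq. (A3). Its spectral representation gives

$$\int\frac{\mathrm{Im}\,Y_t(x+i0)}{1+x^2}\,dx\le\pi\,\mathrm{Im}\,Y_t(i)\le\frac{2\pi}g .$$

Combining this with the upper bound on $D$ in Eq. (A2) proves Result 2(b).

## Appendix B: Potentials

### 1. A bound independent of the depth

Let $y(z)=u(R-z)$, and let $\kappa\ge0$ satisfy $k^2\ge-\kappa^2$. For the potentials of Result 1 and $k^2<1/R^2$, we claim that

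$$|y(z)|\le|y(0)|\cosh\kappa z+|y'(0)|\frac{\sinh\kappa z}\kappa. \tag{B1}$$

For $U\ge0$, Sturm comparison with $\sin(r/R)$ shows that $|u|$ increases on $(0,R]$, which gives the claim.

For attractive $U$ we adapt the Sonin–Pólya argument [21]. Write $y''=(\kappa^2-W)y$, where $W=k^2+\kappa^2-U(R-z)$ is nonnegative and nondecreasing. Then

$$y'(z)^2=y'(0)^2+\kappa^2[y(z)^2-y(0)^2]-\int_0^zW\,d(y^2).$$

Let $Z(z)=\max_{[0,z]}|y|$. Wherever $|y(z)|=Z(z)$, the last integral equals

$$W(0)[y(z)^2-y(0)^2]+\int_0^z[y(z)^2-y(z')^2]\,dW(z')\ge0.$$

Elsewhere $Z'=0$. Thus $Z'^2\le y'(0)^2+\kappa^2[Z^2-y(0)^2]$ almost everywhere, and separation of variables gives Eq. (B1).

Now set $\bar R=R/\sqrt3$, $H=\bar R\tan\vartheta$ and $x=k^2R^2$. Insert Eq. (B1) in the identity $dH/dk^2=\int_0^Ru^2dr/u'(R)^2$. At threshold we may take $\kappa\to0$, which gives

$$\frac{dH}{dk^2}\le R\Big(H^2+R|H|+\frac{R^2}3\Big),\qquad\text{hence}\qquad\frac{d\vartheta}{dx}\Big|_{x=0}\le\frac1{\sqrt3}+\frac12. \tag{B2}$$

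For $|x|<1$ take $\kappa=1/R$. The integrals of $\cosh^2$, $2\sinh\cosh$ and $\sinh^2$ over $[0,1]$ are $1.407$, $1.381$ and $0.407$, to three decimals. The bounds (B2) therefore hold throughout the window after multiplication by $1.41$. In particular,

$$0<\frac{d\vartheta}{dx}<1.52<\frac\pi2\qquad(|x|<1). \tag{B3}$$

### 2. Proof of Result 1 and Eq. (17)

By Eq. (B3), $G=\tan[\vartheta(x)-\vartheta(0)]$ is a Herglotz function with no pole in the window. It has the representation in Eq. (A1), with $g=\vartheta'(0)$. Equation (4) amounts to replacing $G$ by $gx$, so

$$|\vartheta-\vartheta_{\rm II}|\le|G-gx|\le\frac{g\,x^2}{1-x}.$$

For any two boundary values, Eq. (3) gives the identity

$$|\sin(\delta_1-\delta_2)|=\frac k{\bar R}\,\omega_1\omega_2\,|\sin(\vartheta_1-\vartheta_2)|,\qquad\omega\le\max(\bar R,1/k). \tag{B4}$$

Since $\sqrt3\,g\le1+\sqrt3/2<1.87$, Eq. (5) follows. The bound $\omega\le|f|+2R$ follows from

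$$\frac{|H|}{\sqrt{1+k^2H^2}}=\frac{|\sin(\delta+kR)|}k\le|f|+R. \tag{B5}$$

To count levels, cut $(0,R)$ into $J=\lceil\Lambda R\rceil$ equal pieces by imposing $J-1$ Dirichlet conditions. Equation (B3) applies to each piece, with $R$ replaced by its length. Each piece therefore has at most one level in the window. Removing a Dirichlet condition is a rank-one change of the resolvent, which adds at most one level to any interval. Hence $L\le2J-1$.

### 3. The Yukawa tail

We use the variable-phase method [22]. For $z=r-R>0$, write

$$u=c_1\frac{\sin kz}k+c_2\cos kz,\qquad u'=c_1\cos kz-c_2k\sin kz.$$

The vector $\mathbf c=(\bar Rc_1,c_2)$ obeys

$$\mathbf c'=\bar RU\,(\mathbf e_k\cdot\mathbf c)\,\mathbf e_k^\perp,\qquad \mathbf e_k=\Big(\frac{\sin kz}{k\bar R},\cos kz\Big),\qquad \mathbf e_k^\perp=\Big(\cos kz,-\frac{\sin kz}{k\bar R}\Big).$$

Let $\mathsf M_k$ be the transfer matrix from $z=0$ to $\infty$, which has unit determinant. The exact phase shift follows from Eq. (3) with $H$ replaced by $c_2/c_1$, evaluated on $\mathsf M_k\mathbf c(0)$.

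Define $H^0$ as the same ratio evaluated on $\mathsf M_0\mathbf c(0)$. It is a fixed Möbius image of $H$, so it is Herglotz and has the same level count.

Both $|\mathbf e_k|$ and $|\mathbf e_0|$ are at most $(1+z^2/\bar R^2)^{1/2}$. The norm of their difference is at most $k^2z^2/2$ times this quantity. Grönwall's inequality and Duhamel's formula then give

$$\|\mathsf M_0^{\pm1}\|\le e^{J_0},\qquad\|\mathsf M_k-\mathsf M_0\|\le k^2R^2J_2e^{J_0},$$

where

$$J_n=\int_0^\infty\bar R\,|U(R+z)|\Big(1+\frac{z^2}{\bar R^2}\Big)\Big(\frac zR\Big)^ndz.$$

The sine of the angle between the two asymptotic vectors is thus at most $k^2R^2J_2e^{2J_0}$.

For the Yukawa potential, with $\chi=m_\phi R$,

$$\sqrt3J_0\le\zeta\Big(1+\frac6{\chi^2}\Big),\qquad\sqrt3J_2\le\zeta\Big(\frac2{\chi^2}+\frac{72}{\chi^4}\Big).$$

The conditions of Section IV C give $e^{2J_0}<1.03$ and $\sqrt3J_2e^{2J_0}<0.42\,\zeta$. Equation (B4) then proves Eq. (18).

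Finally, $\mathsf M_0$ stretches angles by a factor of at most $e^{2J_0}$. Because $1.03\times1.52<\pi/2$, the proof of Result 1 applies to $H^0$, with its constant multiplied by $1.03$. This gives Eq. (19).

## Appendix C: Velocity-averaged cross sections

Let $X=K^2/\Lambda^2\le1/2$ and $\beta=\Lambda^2/k_0^2$. Write the weight in Eq. (9) as $w(x)\,dx$, with $w\propto x^{p-1}e^{-\beta x}$.

### 1. Variation at fixed boundary condition

For a nonnegative function on $[0,X]$, define its steepest drop by

$$\mathfrak d\Phi(x)=\sup_{y\in[0,X],\,y\ne x}\frac{[\Phi(x)-\Phi(y)]_+}{|x-y|}.$$

At interior points where $\Phi$ is differentiable, $|\Phi'|\le\mathfrak d\Phi$. The operation is subadditive and obeys $\mathfrak d(\Phi_1\Phi_2)\le\Phi_1\mathfrak d\Phi_2+\Phi_2\mathfrak d\Phi_1$.

Hold $H$ fixed in Eq. (3). The factor $(1+k^2H^2)^{-1}$ contributes at most $\sigma$ to $x\,\mathfrak d\sigma$. The numerator of $f$ has Lipschitz constant at most $|H|R^2/2+R^3/6$ as a function of $k^2$. Using Eq. (B5), we find

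$$x\,\mathfrak d\sigma\le(1+k^2R^2)\sigma+\frac4{\sqrt3}\sqrt{\sigma\sigma_P}.$$

The last term is at most $2\sigma+\sigma_P$, and $x\,\mathfrak d\sigma_P=2\sigma_P$. Therefore

$$x\,\mathfrak d\bar\sigma\le(3+k^2R^2)\,\bar\sigma. \tag{C1}$$

### 2. One level

For $L=N=1$, $P$ is constant. Define $x(y)\le y$ by $G(x)=G_1(y)$, so that $1/y=g/G(x)+\text{const}$. The Cauchy–Schwarz and Kantorovich inequalities give

$$1\le\frac{d(g/G)}{ds}\le\frac1{1-x^2}.$$

Together with Eq. (7), and with $\varepsilon$ evaluated at $y$, this yields

$$1-\varepsilon\le\frac xy\le1,\qquad(1-\varepsilon)^3\le\frac{dx}{dy}\le1.$$

Change variables from $x$ to $y$ in the average. The ratio $w(x)/w(y)$ lies between $(1-\varepsilon)^{p-1}$ and $e^{\beta y\varepsilon}$. By Eq. (C1), the ratio of the cross sections lies between $(1-\varepsilon)^{\pm(3+k^2R^2)}$. This proves Result 3(b), with $K'^2=\Lambda^2x(X)$.

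### 3. Any number of levels

Nearby levels can mix, so the change of variables above need not have a Jacobian close to one. We instead sum over all levels that share a boundary condition, as in spectral averaging [23].

Let $\chi(x)$ equal 1 for $x\le X-1/\beta$, fall linearly to 0 at $X$, and vanish beyond. Regard $\bar\sigma$ as a function of $x$ and of the value $h$ of $\hat H$. Define

$$F(x,h)=\chi\,w\,\bar\sigma(x,h),\qquad I_t=\int_0^XF(x,\hat H_t(x))\,dx.$$

With $\xi=D/\hat H_t'$, we have $\partial_tF=\xi\,(dF/dx-\partial_xF)$. Both $\xi$ and $F(x,\hat H_t)$ are regular at the poles of $P$, and $\xi F$ vanishes at both endpoints.

We integrate by parts and use $h$ as the integration variable. This gives

$$\dot I_t=-\int dh\sum_i\big[\mu_i^2\,\partial_x\Psi(x_i,h)-2\mu_iY_i\,\Psi(x_i,h)\big]. \tag{C2}$$

Here $\Psi=DF$, the $x_i$ are the roots of $\hat H_t=h$ in $(0,X)$, and

$$\mu_i=\frac1{\hat H_t'(x_i)},\qquad Y_i=\frac{\hat H_t''(x_i)}{2\hat H_t'(x_i)^2}.$$

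The Herglotz function $Y=1/(h-\hat H_t)$ has the Laurent expansion $\mu_i/(x_i-x)+Y_i+\dots$ at $x_i$. It also has the representation

$$Y(x)=A+\int_{\mathbb R\cup\{\infty\}}\frac{1+xy}{y-x}\,d\rho(y),\qquad Y(i)=A+i\rho_{\rm tot}.$$

By Eq. (A3), $|A|\le2/g$ and $\rho_{\rm tot}\le2/g$. The atom of $\rho$ at $x_i$ is $\rho_i=\mu_i/(1+x_i^2)$, and

$$Y_i=A-\rho_ix_i+\int_{y\ne x_i}\frac{1+x_iy}{y-x_i}\,d\rho(y).$$

Set $\Phi=(1+x^2)\Psi$ on $[0,X]$ and $\Phi=0$ elsewhere. After symmetrization, the sum in Eq. (C2) becomes

$$\iint(1+xy)\frac{\Phi(y)-\Phi(x)}{y-x}\,d\rho(x)\,d\rho(y)-2A\int\Phi\,d\rho, \tag{C3}$$

where the difference quotient means $\Phi'$ on the diagonal. The small denominators between neighboring levels have cancelled.

If $x,y\in(0,X)$, the integrand is bounded in absolute value by $\frac54[\mathfrak d\Phi(x)+\mathfrak d\Phi(y)]$. If only $x$ lies in this interval, $|(1+xy)/(y-x)|$ is largest at $y=0$ or $y=X$, where $\Phi$ vanishes. The bound is then $\frac54\mathfrak d\Phi(x)$. Thus the absolute value of Eq. (C3) is at most

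$$\frac2g\sum_i\rho_i\Big[\frac52\,\mathfrak d\Phi(x_i)+2\Phi(x_i)\Big]. \tag{C4}$$

We now apply the product rule to $\Phi$. In units of $(1+x^2)Dw\bar\sigma$, its factors contribute at most the following amounts to $x\,\mathfrak d\Phi$.

| Factor | $1+x^2$ | $D$ | $x^{p-1}$ | $e^{-\beta x}$ | $\chi$ | $\bar\sigma$ |
|---|---|---|---|---|---|---|
| Bound | $2/5$ | $4N+2$ | $p-1$ | $\beta X$ | $\beta X$ | $3+K^2R^2$ |

For $D$ we used Eq. (A2). It is a positive superposition of products of $2N+1$ factors $x/(1-\lambda x)$, and each factor contributes at most $1/(1-X)\le2$.

The entries sum to $Q_*-3/5$, where $Q_*=4N+p+5+2\beta X+K^2R^2$. Equation (A2) also gives $D\le2gx/T_N(1/X)^2$. Since $x\le1/2$, Eq. (C4) is at most

$$\frac{10\,Q_*}{T_N(1/X)^2}\sum_i\mu_i\,w(x_i)\,\bar\sigma(x_i,h)=\eta\sum_i\mu_i\,w(x_i)\,\bar\sigma(x_i,h).$$

Integrating over $h$ and using unitarity wherever $\chi<1$, we obtain

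$$|\dot I_t|\le\eta\int_0^Xw\,\bar\sigma(x,\hat H_t)\,dx\le\eta\,(I_t+\tau).$$

Hence $I_1+\tau$ and $I_0+\tau$ differ by a factor of at most $e^\eta$. Finally, $I_1\le\langle\bar\sigma\rangle\le I_1+\tau$ and $I_0\le\langle\bar\sigma_d\rangle\le I_0+\tau$. This proves Result 3(a).

## Appendix D: Lower bounds

By the Borsuk–Ulam theorem, a continuous map from an $n$-sphere to $\mathbb R^n$ identifies two antipodal points. It therefore suffices to construct spheres of interactions whose antipodal points have different halo averages.

### 1. At most $2L$ parameters

First take $R=0$ and

$$H=\sqrt t\,c+t\sum_{j=1}^L\frac{\gamma_j}{E_j-k^2},$$

with positive coefficients and distinct $E_j$. This has at most $L$ levels in any window. As $t\to0$, each pole produces a Lorentzian of width $O(t)$, and

$$\frac\sigma t\to4\pi c^2+\sum_j\frac{4\pi^2\gamma_j}{\sqrt{E_j}}\,\delta(k^2-E_j).$$

Consequently,

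$$\frac{\langle\sigma\rangle}t\to A_0+\sum_jA_j\Big(\frac{E_j}{k_0^2}\Big)^pe^{-E_j/k_0^2},$$

uniformly on compact sets of parameters. The positive numbers $A_0$, $A_j$ and $E_j$ can be chosen freely.

In arbitrary units, put $A_0=e^{u_0}$, $A_j=\Omega e^{u_j}$ and $E_j=\Omega^je^{v_j}$. Let $(u,v)$ range over the boundary of $[-M,M]^{2L+1}$, which is a $2L$-sphere. There are two cases for an antipodal pair.

If $|u_0|=M$, the ratio of the two averages tends to $e^{\pm2M}$ as $k_0\to0$.

Otherwise $\max(|u_j|,|v_j|)=M$ for some $j$. Take $k_0^2=\Omega^j/\theta$ with $\theta=1$ or $2$. As $\Omega\to\infty$, the $j$th term dominates, and the logarithm of the ratio tends to

$$2u_j+2pv_j-2\theta\sinh v_j.$$

For one of the two values of $\theta$, its absolute value is at least $\max(|\sinh v_j|,\frac23|u_j+pv_j|)$. This diverges with $M$.

Choose $M$ large, then $\Omega$ large, then $t$ small. Finally, multiply all lengths in $H$, and $1/k_0$, by a large common factor. The halos become arbitrarily cold. A fixed $R>0$ becomes negligible, since it changes $\sigma$ by at most $4\pi R/k$ at fixed $H$, and $\sigma_P$ is negligible as well. This proves Result 4(a).

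### 2. The optimal power

Put $y=k^2/q^2$ and $\xi=q^2/\Lambda^2$. Consider

$$h(y)\equiv-\frac1{qH}=c+\sum_{j<L}\frac{\gamma_j}{y_j-y}+\sum_{i=0}^{2N}\frac{w_i\,y}{1-\lambda_i\xi y}.$$

Here $\gamma_j,w_i>0$, the $y_j>0$ are distinct, and the $\lambda_i\in[-1,0]$ are fixed and distinct. The value $H=0$ is taken at most $L-1$ times in the window, so there are at most $L$ levels.

The moments $m_l=\sum_iw_i\lambda_i^l$, for $0\le l\le2N$, can replace the weights as coordinates. The last sum then equals

$$\sum_{l=0}^{2N}m_l\,\xi^ly^{l+1}+O(\xi^{2N+1}y^{2N+2}).$$

The remainder is linear in the weights, and its bound holds for all $y>0$.

Fix a central point and a small $r>0$. For a unit vector $\mathbf u\in\mathbb R^{2L+2N}$, displace $c$, $\gamma_j$ and $y_j$ by $r\xi^{2N}$ times the corresponding components of $\mathbf u$. Displace each $m_l$ by $r\xi^{2N-l}$ times its component. For small $r$ the weights remain positive, and we obtain a sphere of dimension $2L+2N-1$.

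Along the diameter in direction $\mathbf u$, the derivative of $h$ is $r\xi^{2N}[\varphi_{\mathbf u}(y)+o(1)]$ as $q\to0$. The function $\varphi_{\mathbf u}$ is a nonzero combination of the independent functions

$$1,\quad(y_j-y)^{-1},\quad(y_j-y)^{-2},\quad y,\ \dots,\ y^{2N+1}.$$

Equation (3) gives $|\partial_h\sigma|\le4\pi q^{-2}y^{-1/2}/(h^2+y)$. This controls the poles at $y_j$ and justifies dominated convergence. Since $qR\to0$, antipodal averages differ by

$$\frac{8\pi r\,\xi^{2N}}{q^2}\left[\Big\langle\frac{-2\bar h\,\varphi_{\mathbf u}}{(\bar h^2+y)^2}\Big\rangle+o(1)\right],$$

uniformly in $\mathbf u$ and in $q/2\le k_0\le q$. Here $\bar h$ is the central function at $\xi=0$.

Up to a positive factor, the average in brackets is the Laplace transform of a nonzero function, evaluated at $q^2/k_0^2$. It cannot vanish on an interval. By compactness of the sphere, its maximal absolute value over $q/2\le k_0\le q$ has a positive lower bound independent of $\mathbf u$.

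Since $\langle\bar\sigma\rangle=O(q^{-2})$, every antipodal pair differs in some such halo by a relative amount of at least a constant times $\xi^{2N}$. This proves Result 4(b).
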